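\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ze}{\mathbb{Z}^2_{\mathrm e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}{\mathsf{E}}

\title{Probabilistic cellular automata with memory two:\\ ergodicity, one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the ergodicity theorem of Casse and Marcovici: a probabilistic cellular automaton with memory two that has positive rates and an invariant product measure converges to that measure from every initial law. The proof updates the cells one at a time and checks, by Jensen's inequality, that a single quantity never increases. It gives an exponential rate independent of the observation window, and it avoids a step of the original argument that fails as written. Separately, we derive their classification of directional reversibility from one product formula, and we correct one of its dimensions.
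\end{abstract}

{\footnotesize\tableofcontents}

\bigskip

A probabilistic cellular automaton (PCA) refreshes all the cells of a lattice at once, each at random according to the states of a few nearby cells. It is ergodic if its law converges to a limit that does not depend on the initial condition. Casse and Marcovici~\cite{CM} studied one-dimensional PCA with memory two, in which a cell looks at its two neighbours one step back and at itself two steps back. Their ergodicity theorem~\cite[Theorem~8]{CM} states that, under positive rates, an invariant product measure attracts every initial law, shift-invariant or not. Our main purpose is to prove this theorem as directly as possible.

\medskip

The argument in~\cite{CM}, which its authors trace to Vasilyev~\cite{Vas}, compares a finite window with Markov chains that have prescribed boundary values. The true boundary values are correlated with the contents of the window, and the comparison fails as written (Remark~\ref{rem:gap}).

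Another approach uses relative entropy, in the tradition of Holley~\cite{Hol}. Aharonov, Ben-Or, Impagliazzo and Nisan~\cite{ABIN} proved that this quantity decays geometrically in noisy reversible circuits. Noisy surjective cellular automata were treated in~\cite{MST,Taa}. The closest work is that of Marcovici and Taati~\cite{MT}, who prove exponential ergodicity for all positive-rates PCA with memory one that preserve a Bernoulli measure. They factor the dynamics into an auxiliary PCA and independent noise, show that both factors preserve the measure, and combine an entropy bound for the first factor with a contraction inequality for families of independent Markov chains. Their theorem does not apply as stated to memory two: one step of the chain $(\eta_t,\eta_{t+1})$ copies a row, and so lacks positive rates, while two steps do not update the cells independently.

\medskip

From these works we keep the strategy of playing a geometric loss of relative entropy against the linear growth of a window. The simplification lies in how the loss is obtained. We need no factorization of the dynamics, no auxiliary PCA and no contraction inequality for product kernels. We use only the standard contraction inequality for \emph{one} cell, proved below in a few lines, and the observation that
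\[
(\text{relative entropy of the current cells})-\varepsilon\,(\text{relative entropy of those not yet updated})
\]
cannot increase when a cell is updated. This bookkeeping is akin to the chain-rule proof of Shearer's inequality~\cite{CGFS}; see also~\cite{BR} for entropy contraction along a scan of heat-bath updates. Moving a zigzag path by local flips is a device that~\cite{CM} applies to the stationary process. Here we apply it out of equilibrium.

Section~\ref{sec:def} sets the notation, and Section~\ref{sec:ergo} proves the ergodicity theorem (Theorem~\ref{theo:ergo}). Sections~\ref{sec:rev} and~\ref{sec:dim} are not needed for it. They give a short proof of the classification of (quasi-)reversible PCA summarized in~\cite[Table~1]{CM}. All numbers and comments concerning~\cite{CM} refer to its arXiv version of October 2017.

\section{Definitions and overview of the results}\label{sec:def}

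\subsection{A first example}\label{ssec:ex}

On the alphabet $\{0,1\}$, let the new state of a cell be the sum modulo $2$ of the three states it looks at with probability $q\in(0,1)$, and the other symbol with probability $1-q$. This is a special case of the $8$-vertex PCA of~\cite{CM}. When $q$ is close to $1$, changing any one input almost always changes the output, so the dynamics is far from a high-noise regime. Nevertheless the uniform product measure is invariant, and Theorem~\ref{theo:ergo} shows that it is approached exponentially fast for every $q\in(0,1)$.

\subsection{PCA with memory two, paths and flips}

Let $S$ be a finite alphabet. The \emph{cells} are the points of $\Ze=\{(i,t)\in\mathbb Z^2: i+t \text{ even}\}$. The \emph{parents} of $(i,t)$ are $(i-1,t-1)$, $(i,t-2)$ and $(i+1,t-1)$. A cell and its parents form a \emph{face}, whose states we name as follows, with time running upwards:
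\[
\begin{matrix} & d & \\ a & & c\\ & b & \end{matrix}
\]
We write $\eta(L)$ for the states on a set $L$ of cells, and $\eta_t$ for the states on row $t$.

\begin{definition}
For $a,b,c\in S$, let $T(a,b,c;\cdot)$ be a probability vector on $S$. In the \emph{PCA with memory two} of kernel $T$, the pair $(\eta_0,\eta_1)$ has an arbitrary law. For $t\geq2$, given the earlier rows, the cells of row $t$ are independent, and a cell whose parents have states $a,b,c$ has law $T(a,b,c;\cdot)$. The PCA has \emph{positive rates} if all entries of $T$ are positive.

For a probability vector $p$ on $S$, let $\pi_p$ be the law under which the cells of two consecutive rows are i.i.d.\ with law $p$. It is \emph{invariant} if $(\eta_0,\eta_1)\sim\pi_p$ implies $(\eta_1,\eta_2)\sim\pi_p$.
\end{definition}

Each update can be performed with its own independent uniform variable. The one used at $y=(i,t)$ affects only the \emph{cone} $\{(j,s): s\geq t+|j-i|\}$ of $y$. Hence, if $M$ contains the parents of $y$ and avoids its cone, then
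\begin{equation}\label{eq:local}
\PP(\eta(y)=d\mid\eta(M))=T(a,b,c;d),
\end{equation}
where $a,b,c$ are the states of the parents.

A \emph{path} is a set of cells $(i,t_i)$, with $i$ ranging over a finite interval and $|t_{i+1}-t_i|=1$. An example is the horizontal zigzag with $2k+1$ cells,
\[
H_{t,k}=\{(i,s)\in\Ze:\ |i|\leq k,\ s\in\{t,t+1\}\}.
\]
If a path $L$ contains $x=(i,t)$ and both cells $(i\pm1,t+1)$, then \emph{flipping} $x$ means replacing it by $x^+=(i,t+2)$. The result is again a path. Since $L$ has slopes $\pm1$, it avoids the cone of $x^+$, so \eqref{eq:local} holds with $y=x^+$ and $M=L$.

For a positive probability vector $p$, we set
\[
w(a,b,c,d)=\frac{T(a,b,c;d)}{p(d)} .
\]
Let $\av_a,\av_b,\av_c,\av_d$ denote averaging against $p$ in the indicated variable. As $T$ is a kernel, $\av_d w=1$. The three conditions of~\cite{CM} are the same identity in the other three variables.

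\medskip
\noindent\textbf{Cond.~1:} $\sum_b p(b)T(a,b,c;d)=p(d)$ for all $a,c,d$, that is, $\av_b w=1$.

\noindent\textbf{Cond.~2:} $\sum_c p(c)T(a,b,c;d)=p(d)$ for all $a,b,d$, that is, $\av_c w=1$.

\noindent\textbf{Cond.~3:} $\sum_a p(a)T(a,b,c;d)=p(d)$ for all $b,c,d$, that is, $\av_a w=1$.
\medskip

Under positive rates, Cond.~1 forces $p$ to be positive, and so does the invariance of $\pi_p$. We may therefore assume throughout that $p_{\min}=\min_s p(s)>0$.

\subsection{Space-time diagrams and their symmetries}

When $\pi_p$ is invariant, the process started from $\pi_p$ extends to a translation-invariant random field $G$ on $\Ze$, its \emph{stationary space-time diagram}. The symmetry group $D_4$ of the square acts on $\Ze$ and permutes the four corners of a face. The quarter turn $r$ brings $c$ to the top, the time reversal $h$ exchanges $b$ and $d$, and the reflection $v$ exchanges $a$ and $c$.

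\begin{definition}[\cite{CM}]
Let $g\in D_4$. The PCA is \emph{$g$-quasi-reversible} if the image of $G$ by $g$ is a stationary space-time diagram of some PCA with memory two, called its \emph{$g$-reverse}, under an invariant law that need not be a product. It is \emph{$g$-reversible} if this image has the law of $G$. For a subset of $D_4$, the property is required of each element.
\end{definition}

Table~\ref{table} lists the criteria and the dimensions of the corresponding families of kernels. It agrees with~\cite[Table~1]{CM} except for the starred entry (Remark~\ref{rem:dim}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Condition added to Cond.~1 & Property & Dimension\\
\hline\hline
none & ergodic, $\{h,r^2,v\}$-quasi-reversible & $n^2m^2$\\
Cond.~2 & $r$-quasi-reversible & $nm^3$\\
Cond.~3 & $r^{-1}$-quasi-reversible & $nm^3$\\
Cond.~2 and Cond.~3 & $D_4$-quasi-reversible & $m^4$\\
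\hline
$w(a,b,c,d)=w(c,b,a,d)$ & $v$-reversible & $n(n+1)m^2/2$\\
$w(a,b,c,d)=w(c,d,a,b)$ & $r^2$-reversible & $nm(nm+1)/2\quad(*)$\\
$w(a,b,c,d)=w(a,d,c,b)$ & $h$-reversible & $n^3m/2$\\
those for $v$ and $r^2$ & $\langle r^2,v\rangle$-reversible & $n^2(n+1)m/4$\\
$w(a,b,c,d)=w(b,c,d,a)$ & $r$-reversible & $(m^4+m^2+2m)/4$\\
$w(a,b,c,d)=w(d,c,b,a)$ & $r\circ v$-reversible & $(m^4+m^2)/2$\\
those for $v$ and $r$ & $D_4$-reversible & $(m^4+2m^3+3m^2+2m)/8$\\
\hline
\end{tabular}
\caption{Positive-rates PCA preserving a fixed $\pi_p$. Here $n=|S|$ and $m=n-1$.}\label{table}
\end{table}

\section{Product measures: invariance and ergodicity}\label{sec:ergo}

For completeness, we first recall why Cond.~1 expresses invariance. The statement and the idea of the proof are from~\cite[Theorem~6 and Proposition~15]{CM}.

\begin{proposition}\label{prop:inv}
For a positive-rates PCA, $\pi_p$ is invariant if and only if Cond.~1 holds. In that case, starting from $\pi_p$, the states along any path are i.i.d.\ with law $p$.
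\end{proposition}

\begin{proof}
Start from $\pi_p$. If it is invariant, the corners $a,c,d$ of a face have law $p(a)p(c)p(d)=\sum_bp(a)p(b)p(c)T(a,b,c;d)$, which gives Cond.~1. Conversely, by \eqref{eq:local} and Cond.~1, a flip turns an i.i.d.\ path of law $p$ into another one. Any path $L$ lies in a path obtained by flips from a wide enough $H_{0,k}$: create the cells of $L$ and their ancestors in rows $2,3,\dots$, in order of increasing time. Taking for $L$ the zigzags of rows $1$ and $2$ gives invariance.
\end{proof}

\begin{theorem}\label{theo:ergo}
Consider a positive-rates PCA satisfying Cond.~1. For every law of $(\eta_0,\eta_1)$, the law of $(\eta_t,\eta_{t+1})$ converges weakly to $\pi_p$. More precisely, let $\varepsilon=\min w\in(0,1]$ and let $\nu_{t,k}$ be the law of $\eta(H_{t,k})$. Then, for all $t,k\geq0$,
\[
\big\|\nu_{t,k}-p^{\otimes(2k+1)}\big\|_1^2\ \leq\ 2\,(2k+2t+1)\,(1-\varepsilon)^{\lfloor t/2\rfloor}\log(1/p_{\min}).
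\]
\end{theorem}

\begin{proof}
Let $\varphi(u)=u\log u$, a convex function on $[0,\infty)$ with $\varphi(0)=\varphi(1)=0$. For disjoint finite sets of cells $L$ and $M$, consider the usual conditional relative entropy
\[
D(L\mid M)=\EE\sum_{z\in S^L}p^{\otimes L}(z)\,\varphi\!\left(\frac{\PP(\eta(L)=z\mid\eta(M))}{p^{\otimes L}(z)}\right),
\qquad D(L)=D(L\mid\varnothing).
\]
Expanding the logarithm gives $D(L\mid M)=D(L\cup M)-D(M)$ and $D(L)\leq|L|\log(1/p_{\min})$. Jensen's inequality gives
\begin{equation}\label{eq:mono}
0\leq D(L\mid M')\leq D(L\mid M)\qquad\text{for }M'\subset M .
\end{equation}
In particular, $D(L)$ is nondecreasing in $L$.

\medskip
$\bullet$ \emph{One flip.} Flip a cell $x$ of a path $L$, and let $R=L\setminus\{x\}$. Condition on $\eta(R)$, which fixes the states $a,c$ of the two neighbours of $x$. Let $f$ and $f^+$ be the conditional densities of $\eta(x)$ and $\eta(x^+)$ with respect to $p$. By \eqref{eq:local},
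\[
f^+(d)=\sum_b p(b)\,w(a,b,c,d)\,f(b)=\varepsilon\cdot1+\sum_b p(b)\big(w(a,b,c,d)-\varepsilon\big)f(b).
\]
By Cond.~1, this is a convex combination of $1$ and the numbers $f(b)$. Therefore
\[
\varphi(f^+(d))\leq\sum_b p(b)\big(w(a,b,c,d)-\varepsilon\big)\varphi(f(b)).
\]
Average over $d$ against $p$, using $\av_dw=1$, and then over $\eta(R)$. This gives
\begin{equation}\label{eq:flip}
D(x^+\mid R)\leq(1-\varepsilon)\,D(x\mid R).
\end{equation}

\medskip
$\bullet$ \emph{One sweep.} Start from the path $H_{t,k+2}$. Flip one by one its cells $(i,t)$ with $|i|\leq k+1$, and then its cells $(i,t+1)$ with $|i|\leq k$. At each stage, let $L$ be the current path and let $O\subset L$ be the set of original cells that have not been flipped. We claim that
\[
D(L)-\varepsilon D(O)\quad\text{never increases.}
\]
Indeed, by \eqref{eq:flip} and \eqref{eq:mono}, flipping $x\in O$ lowers $D(L)$ by
\[
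D(x\mid R)-D(x^+\mid R)\ \geq\ \varepsilon D(x\mid R)\ \geq\ \varepsilon D(x\mid O\setminus\{x\}),
\]
and the last term is exactly the amount by which $\varepsilon D(O)$ is lowered.

At the start, $L=O$ and the quantity equals $(1-\varepsilon)D(H_{t,k+2})$. At the end, $L\setminus O$ contains $H_{t+2,k}$, so the quantity is at least $D(L)-D(O)=D(L\setminus O\mid O)\geq D(L\setminus O)\geq D(H_{t+2,k})$. Hence
\[
D(H_{t+2,k})\leq(1-\varepsilon)\,D(H_{t,k+2}).
\]

Applying this $\lfloor t/2\rfloor$ times leads from $H_{t,k}$ back to a zigzag with at most $2k+2t+1$ cells, so
\[
D(H_{t,k})\leq(1-\varepsilon)^{\lfloor t/2\rfloor}(2k+2t+1)\log(1/p_{\min}).
\]
Pinsker's inequality $\|\nu-\nu'\|_1^2\leq2\sum_z\nu(z)\log(\nu(z)/\nu'(z))$, valid for probability vectors on a finite set~\cite[Lemma~11.6.1]{CT}, gives the stated bound. Convergence on every window is weak convergence.
\end{proof}

\begin{remark}\label{rem:gap}
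The last display in the proof of~\cite[Theorem~8]{CM} bounds the distance of a window from equilibrium by the largest distance obtained, from the same initial law on the window, under a deterministic sequence of boundary values. Each such sequence preserves the product measure. The bound would thus imply that a window which starts at equilibrium stays there.

Take the example of Section~\ref{ssec:ex} with $q\neq1/2$. Let $\eta(H_{0,2})$ be uniform, and set $\eta(3,1)=\eta(1,1)+\eta(2,0)$ modulo $2$. Then $\eta(2,2)=0$ with probability $q$, so $\eta(H_{2,2})$ is not uniform, and that bound fails. The proof above makes no independence assumption on the boundary cells: they simply remain in $O$.
\end{remark}

\section{Directional (quasi-)reversibility from a product formula}\label{sec:rev}

In this section the PCA has positive rates and satisfies Cond.~1. A \emph{box} is a set
\[
B=\{x+i(-1,1)+j(1,1):\ 0\leq i\leq k,\ 0\leq j\leq l\},\qquad x\in\Ze,\quad k,l\geq0 .
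\]
We say that a random field on $\Ze$ \emph{has weight} $w':S^4\to(0,\infty)$ if its law on every box $B$ has density $z\mapsto\prod_{F}w'(z(F))$ with respect to $p^{\otimes B}$, where $F$ ranges over the faces contained in $B$. The weight and the law of the field determine each other, and such a field is translation-invariant. The next lemma is a symmetric rewriting of a formula in the proof of~\cite[Proposition~16]{CM}.

\begin{lemma}\label{lem:box}
The diagram $G$ has weight $w$.
\end{lemma}

\begin{proof}
The two lower sides of a box form a path, so their states are i.i.d.\ with law $p$ by Proposition~\ref{prop:inv}. Reveal the other cells in order of increasing time. Each is the top of one face of the box, and by \eqref{eq:local} it contributes the factor $p(d)\,w(a,b,c,d)$.
\end{proof}

An element $g\in D_4$ sends boxes to boxes and faces to faces. The image of $G$ by $g$ therefore has weight $w^g$, where $w^g(g\cdot z)=w(z)$ for each assignment $z$ of states to the corners of a face.

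\begin{theorem}\label{theo:rev}
The PCA is $g$-reversible if and only if $w^g=w$. It is $g$-quasi-reversible if and only if $w$ averages to $1$ in the variable that $g$ brings to the top. The $g$-reverse then has kernel $p(d)\,w^g(a,b,c,d)$.
\end{theorem}

\begin{proof}
The first statement holds because weight and law determine each other. For the rest, we show that a field of weight $w'$ is a stationary diagram of a PCA if and only if $\av_dw'=1$. The kernel is then read off from the law of one face.

$\bullet$ Suppose that $\av_dw'=1$, so that $T'(a,b,c;d)=p(d)\,w'(a,b,c,d)$ is a kernel. Take a square box whose horizontal diagonal lies on row $t$. Each of its cells above that row is the top of one of its faces. Sum out the rows above $t+1$, from the top down; each cell contributes a factor $1$. What remains is a function of the rows up to $t$, multiplied by one factor $T'$ for each cell of row $t+1$. Letting the box grow to $\Ze$, we see that, given the past, the cells of row $t+1$ are drawn independently according to $T'$. Stationarity follows from translation invariance.

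$\bullet$ Conversely, suppose that the field is a diagram of a PCA. Let $\rho(a,b,c)=\av_dw'$ be the density of the three lower corners of a face. The edges $\{b,c\}$ and $\{a,b\}$ are boxes with no face, so $\av_a\rho=\av_c\rho=1$. Now consider the box formed by two faces:
\[
\begin{matrix} & d & & \\ a & & c & \\ & b & & e'\\ & & e & \end{matrix}
\]
Summing out $d$ leaves the positive density $\rho(a,b,c)\,w'(b,e,e',c)$. Since $\av_a\rho=1$, the conditional law of $a$ given $b,c,e,e'$ is $p(a)\rho(a,b,c)$. In a PCA, $c$ is conditionally independent of $a$ given its parents $b,e,e'$. Thus $\rho$ does not depend on $c$, and $\rho=\av_c\rho=1$.
\end{proof}

This gives all the reversibility and quasi-reversibility criteria of Table~\ref{table}.

\section{Dimension of the families}\label{sec:dim}

\begin{theorem}
For a fixed positive $p$, the families of kernels in Table~\ref{table} have the dimensions listed there.
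\end{theorem}

\begin{proof}
Let $V=\mathbb R^S$, and let $V_0\subset V$ be the space of functions with zero mean under $p$. Their dimensions are $n$ and $m$. Parametrize kernels by $w-1\in V^{\otimes4}$. The function $w$ averages to $1$ in a given variable exactly when the corresponding factor $V$ can be replaced by $V_0$. Each family is thus the part of a linear space on which $w>0$. This part is an open neighbourhood of $0$, so it has the dimension of the space. For the first four rows, the spaces are
\[
W_1=V\otimes V_0\otimes V\otimes V_0,\qquad V\otimes V_0^{\otimes3},\qquad V_0^{\otimes2}\otimes V\otimes V_0,\qquad W_2=V_0^{\otimes4}.
\]

For reversibility under a subgroup $\Gamma\subset\langle h,v\rangle$, the space consists of the vectors of $W_1$ fixed by $\Gamma$. Any other subgroup contains an element exchanging the pairs $\{b,d\}$ and $\{a,c\}$. All four averages of $w$ then equal $1$, and the space consists of the vectors of $W_2$ fixed by $\Gamma$.

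In both cases, the dimension is the trace of the projection $|\Gamma|^{-1}\sum_{g\in\Gamma}g$. Each $g$ permutes a product basis, so its trace is the number of basis vectors it fixes. This number has one factor $n$ or $m$ for each cycle of $g$ on the corners:
\[
\begin{array}{c|cccccc}
 & \mathrm{id} & v & h & r^2 & r,\ r^{-1} & r\circ v,\ r\circ h\\ \hline
W_1 & n^2m^2 & nm^2 & n^2m & nm & & \\
W_2 & m^4 & m^3 & m^3 & m^2 & m & m^2
\end{array}
\]
Averaging over $\Gamma$ gives the last seven rows.
\end{proof}

\begin{remark}\label{rem:dim}
For $r^2$-reversibility, \cite{CM} gives the dimension $n(n+1)(n-1)^2/2$, which exceeds ours by $n(n-1)(n-2)/2$. That count treats the matrices $(T(a,b,a;d))_{b,d}$ as arbitrary positive stochastic matrices preserving $p$. They must also satisfy $p(b)T(a,b,a;d)=p(d)T(a,d,a;b)$. The two formulas agree for $n=2$. For $n=3$, the dimension is $21$ rather than $24$.
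\end{remark}

\end{document}
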